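\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\DeclareMathOperator*{\esssup}{esssup}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of the Weak Maximum Principle\\
for Strongly Coupled Elliptic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weak solutions of linear elliptic systems with measurable coefficients can be
unbounded. X.~Liu and X.~Zhang proved maximum modulus estimates for two classes
of systems that are coupled in the second order terms. We give one short,
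self-contained proof of both theorems, with bounds that are linear in the data.
It uses one matrix identity, one test function of linear growth, and the
integration of a first order differential inequality. It needs no higher
integrability step, no iteration, and no boundedness theorem for scalar
equations. We also show by an example that the Lipschitz hypothesis in the first
theorem, which Liu and Zhang conjectured to be unnecessary, cannot be omitted.
\end{abstract}

\section{Introduction}

Fix positive integers $m,n$ and a bounded domain $\Om\subset\R^m$ whose boundary
$\Gamma$ is of class $C^1$. This paper concerns two Dirichlet problems for an
unknown $y=(y^1,\dots,y^n)^\top$. The first is the isotropic system
\begin{equation}\label{iso}
-\sum_{p=1}^m(a\,y_{x_p})_{x_p}+C\nabla y+Dy=f\ \text{ in }\Om,
\qquad y=g\ \text{ on }\Gamma,
\end{equation}
and the second is the general system
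\begin{equation}\label{gen}
-\sum_{p,q=1}^m(a_{pq}\,y_{x_p})_{x_q}+C\nabla y+Dy=f\ \text{ in }\Om,
\qquad y=g\ \text{ on }\Gamma.
\end{equation}
Here $a=(a^{ij})$ and $a_{pq}=(a^{ij}_{pq})$ are $n\times n$ matrices of bounded
measurable functions, $(C\nabla y)^i=\sum_jC^{ij}\cdot\nabla y^j$, and
$(Dy)^i=D^i\cdot y$. By a weak maximum principle we mean a bound for
$\esssup_\Om|y|$ in terms of $\esssup_\Gamma|y|$ and the data.

For $n=1$, such bounds belong to the theory of De Giorgi, Nash and Moser (see
\cite{LU}). For systems they fail in general, as De Giorgi showed in \cite{DG},
so some structure is required. Boundedness is classical when the principal part
is one scalar operator acting on each component \cite[Chapter 7]{LU}, and
\cite{Me,La} contain quasilinear versions. A condition on the dispersion of the
eigenvalues of the coefficients is used in \cite{Le}. For smooth coefficients,
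Kresin and Maz'ya showed that the maximum modulus principle, with constant one
and on all subdomains, forces the principal part to be a matrix times a scalar
operator (see \cite[Section 2]{KM}). When this matrix is constant and symmetric
and there are no lower order terms, \v{C}e\v{s}\'{\i}k \cite{Ce} proved the
convex hull property for weak solutions.

Liu and Zhang \cite{LZ} obtained weak maximum principles for \eqref{iso} and
\eqref{gen} under conditions on the cofactors of the leading coefficients. For
\eqref{iso}, they use a weighted test function built from
$y\min\{(|y|^2-k)_+,N\}$. Without the cap $N$ this is cubic in $y$, so a
separate higher integrability argument is needed before $N\to\infty$. For
\eqref{gen}, they give a second proof with powers of an $x$-dependent quadratic
form. Both proofs end by quoting a boundedness theorem from \cite{LU}.

In this paper we prove both theorems at once. The first point is that each
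cofactor condition provides a Lipschitz matrix $P$ for which every $Pa_{pq}$ is
a multiple of the identity. The second is to test with
\[
\varphi=\Big(1-\frac{k}{|y|}\Big)_+P^\top y .
\]
This function grows linearly in $y$, so it is admissible as it stands, and it
still absorbs the coupling in the first order terms. It leads directly to a
differential inequality for $k\mapsto\int_\Om(|y|-k)_+dx$, which we integrate.

The individual devices are not new. The cofactor weights are those of \cite{LZ},
and the factorization is the one in \cite{KM}. Testing with $y$ minus its
projection onto a convex set, here a ball, is a known method (see
\cite{La,Ce}). The differential inequality argument goes back to
\cite[Chapter 2, Section 5]{LU} and \cite{HS}. Our contribution is the reduction
of both theorems to one identity and the resulting direct proof. No result of
these works is assumed below.

The two theorems are stated in Section \ref{s2}. Section \ref{s3} derives the
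required forms of Sobolev's inequality and the energy estimate. The theorems are
proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6}, which the proofs do
not use, gives a counterexample to a conjecture in \cite{LZ}.

\section{Statement of the main results}\label{s2}

We write $|\cdot|$ for the Euclidean norm of a vector or array and for Lebesgue
measure, and $\|\cdot\|_t$ for the norm of $L^t(\Om)$. Target spaces are
omitted, and boundary values are traces. System \eqref{iso} is regarded as
\eqref{gen} with $a_{pq}=\delta_{pq}a$.

Fix $\theta>m$. If $m=1$, it is understood that $\theta\ge2$ (see Remark
\ref{r1}). Our standing assumptions are
\begin{equation}\label{data}
a_{pq}\in L^\infty(\Om),\qquad C\in L^\theta(\Om),\qquad
D,\,f\in L^{\theta/2}(\Om),\qquad g\in H^1(\Om),
\end{equation}
and, for some $\rho>0$ and almost everywhere in $\Om$,
\begin{equation}\label{ell}
\sum_{p,q=1}^m a_{pq}\xi_p\cdot\xi_q\ge\rho\sum_{p=1}^m|\xi_p|^2,
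\qquad\forall\,\xi_1,\dots,\xi_m\in\R^n.
\end{equation}

\begin{definition}
A weak solution of \eqref{gen} is a function $y\in g+H^1_0(\Om)$ such that, for
all $\varphi\in H^1_0(\Om)$,
\[
\Lambda(y,\varphi):=\int_\Om\Big[\sum_{p,q}a_{pq}y_{x_p}\cdot\varphi_{x_q}
+(C\nabla y+Dy)\cdot\varphi\Big]dx=\int_\Om f\cdot\varphi\,dx .
\]
\end{definition}

As in \cite{LZ}, unique solvability is ensured by the condition
\begin{equation}\label{sign}
D(x)\mu\cdot\mu\ge\nu_0\,\rho^{\frac{m+\theta}{m-\theta}}
\Big[\sum_{i,j}\|C^{ij}\|_\theta\Big]^{\frac{2\theta}{\theta-m}}|\mu|^2
\qquad\text{for a.e. }x\in\Om\text{ and all }\mu\in\R^n,
\end{equation}
where $\nu_0=\nu_0(m,\theta)>0$ is provided by Lemma \ref{energy}.

Let $B^{ij}$ be the matrix $a$ with row $i$ and column $j$ deleted, and put
$B=B^{11}$ (with $\det B=1$ if $n=1$). By \eqref{ell},
$B\eta\cdot\eta\ge\rho|\eta|^2$ on $\R^{n-1}$, so $\det B\ne0$. The first result
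is \cite[Theorem 2.1]{LZ}, with the dependence on the data made linear.

\begin{theorem}\label{t1}
Let system \eqref{iso} satisfy \eqref{data}--\eqref{sign} and
\begin{equation}\label{lip}
\frac{\det B^{ij}}{\det B}\in W^{1,\infty}(\Om),\qquad i,j=1,\dots,n.
\end{equation}
Then it has a unique weak solution $y$, and
\[
\esssup_\Om|y|\le K\Big(\esssup_\Gamma|y|+\|f\|_{\theta/2}+\|g\|_{H^1(\Om)}\Big).
\]
The constant $K$ depends only on $m,n,\theta,\Om,\rho$, $\|a\|_\infty$,
$\|C\|_\theta$, $\|D\|_{\theta/2}$ and the $W^{1,\infty}$ norms of the functions
in \eqref{lip}.
\end{theorem}

\begin{remark}\label{r1}
The condition $\theta\ge2$ is automatic for $m\ge2$. For $m=1$ it is implicit in
\cite{LZ}, since otherwise $L^{\theta/2}\not\subset L^1$. It is also necessary.
If $\theta<2$ and $f=\varepsilon^{-2/\theta}\chi_{(0,\varepsilon)}$, then
$\|f\|_{\theta/2}=1$, while the solution of $-y''=f$, $y(\pm1)=0$ has
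$y(0)\to\infty$ as $\varepsilon\to0$.
\end{remark}

For system \eqref{gen}, put $M_{pq}=a_{pq}^\top$ and $L_{pq}=\det M_{pq}$, and
let $v^{ij}_{pq}$ be the $(i,j)$ cofactor of $M_{pq}$ (see Remark \ref{r3} on
this indexing). The structural hypothesis of \cite{LZ} is as follows.

\medskip
\noindent{\bf (H)} {\it All $L_{pq}$ are nonzero, $a_{pq}=a_{qp}$, and there are
functions $f_{pq},h^{ij}\in W^{1,\infty}(\Om)$ and constants
$\rho_1,\rho_2,\rho_3>0$ with these properties:
\begin{enumerate}
\item[\rm 1)] $V=(h^{ij})$ is symmetric, $h^{11}\equiv1$, and $V\ge\rho_1I$;
\item[\rm 2)] the matrix $E$ with entries
$E^{ij}=\frac{f_{pq}}{L_{pq}}\sum_lh^{lj}v^{li}_{pq}$ is the same for all $p,q$
and belongs to $W^{1,\infty}(\Om)$;
\item[\rm 3)] the matrix $F$ with entries $F_{pq}=\sum_la^{l1}_{pq}E^{l1}$
satisfies $F\ge\rho_2I$;
\item[\rm 4)] the block matrix $(h^{ij}F)$ satisfies $(h^{ij}F)\ge\rho_3I$.
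\end{enumerate}}

The second result is \cite[Theorem 2.2]{LZ}, again in linear form.

\begin{theorem}\label{t2}
Let system \eqref{gen} satisfy \eqref{data}--\eqref{sign} and {\rm\bf (H)}, and
let $C,D,f\in L^\infty(\Om)$. Then it has a unique weak solution $y$, and
\[
\esssup_\Om|y|\le K\Big(\esssup_\Gamma|y|+\|f\|_\infty+\|g\|_{H^1(\Om)}\Big).
\]
The constant $K$ depends only on $m,n,\Om,\rho,\rho_1,\rho_2$, the $L^\infty$
norms of $a_{pq},C,D$, and the $W^{1,\infty}$ norms of $E,V$.
\end{theorem}

\section{Some preliminaries}\label{s3}

Define $r\in(2,\infty]$, $\alpha\in(0,1)$ and $\delta>0$ by
\[
\frac1r=\frac12-\frac1\theta,\qquad\alpha=\frac m\theta,\qquad
\delta=\frac2m-\frac2\theta .
\]
Since $\theta>m$, Sobolev's theorem gives continuous embeddings
$H^1(\R^m)\subset L^r(\R^m)$ and $H^1(\Om)\subset L^r(\Om)$. We record two
standard consequences, with their proofs.

\begin{lemma}\label{sob}
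There is $S=S(m,\theta)>0$ such that every $v\in H^1_0(\Om)$ satisfies
\[
\|v\|_r\le S\|\nabla v\|_2^\alpha\|v\|_2^{1-\alpha}
\qquad\text{and}\qquad
\|v\|_r^2\le S\,|\{v\ne0\}|^{\delta}\,\|\nabla v\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $v\not\equiv0$ and extend it by zero. The first inequality is the embedding
on $\R^m$ applied to $|v(tx)|$ with $t=\|v\|_2/\|\nabla v\|_2$. Inserting
H\"older's inequality $\|v\|_2\le|\{v\ne0\}|^{1/\theta}\|v\|_r$ into it gives
the second, after enlarging $S$.
\end{proof}

\begin{lemma}\label{energy}
There is $\nu_0=\nu_0(m,\theta)>0$ such that, under \eqref{data}--\eqref{sign},
system \eqref{gen} has a unique weak solution $y$. It satisfies
\begin{equation}\label{en}
\|y\|_{H^1(\Om)}\le K\big(\|f\|_{\theta/2}+\|g\|_{H^1(\Om)}\big),
\end{equation}
with $K$ depending only on $m,n,\theta,\Om,\rho$, $\|a_{pq}\|_\infty$,
$\|C\|_\theta$ and $\|D\|_{\theta/2}$.
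\end{lemma}

\begin{proof}
By H\"older's inequality and $H^1(\Om)\subset L^r(\Om)$, the form $\Lambda$ is
bounded on $H^1(\Om)$ and $L^{\theta/2}(\Om)\subset H^{-1}(\Om)$ continuously.
Put $c=\sum_{i,j}\|C^{ij}\|_\theta$. For $v\in H^1_0(\Om)$, Lemma \ref{sob} and
Young's inequality give
\[
\Big|\int_\Om C\nabla v\cdot v\,dx\Big|
\le Sc\,\|\nabla v\|_2^{1+\alpha}\|v\|_2^{1-\alpha}
\le\frac\rho2\|\nabla v\|_2^2
+\nu_0\,\rho^{\frac{m+\theta}{m-\theta}}c^{\frac{2\theta}{\theta-m}}\|v\|_2^2,
\]
where $\nu_0$ depends only on $S$ and $\alpha$. Hence, by \eqref{ell} and
\eqref{sign},
\begin{equation}\label{coer}
\Lambda(v,v)\ge\frac\rho2\|\nabla v\|_2^2 .
\end{equation}
Poincar\'e's inequality and the Lax--Milgram theorem, applied to the equation
for $y-g$, finish the proof.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

Both theorems rest on the following estimate, which does not require
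\eqref{sign}.

\begin{proposition}\label{key}
Assume \eqref{data}. Suppose that an $n\times n$ matrix $P\in W^{1,\infty}(\Om)$
and scalar functions $G_{pq}$ satisfy, almost everywhere,
\begin{equation}\label{P}
Pa_{pq}=G_{pq}I\quad(p,q=1,\dots,m),\qquad
\sum_{p,q}G_{pq}\eta_p\eta_q\ge|\eta|^2\quad(\eta\in\R^m).
\end{equation}
Then every weak solution of \eqref{gen} satisfies
\begin{equation}\label{bound}
\esssup_\Om|y|\le
2^{1+1/\delta}\Big(\esssup_\Gamma|y|+\|f\|_{\theta/2}+K_0\|y\|_1\Big),
\end{equation}
with $K_0$ depending only on $m,n,\theta$, $\|P\|_{W^{1,\infty}(\Om)}$,
$\|a_{pq}\|_\infty$, $\|C\|_\theta$ and $\|D\|_{\theta/2}$.
\end{proposition}

\begin{proof}
We may assume that $\esssup_\Gamma|y|<\infty$. Put $u=|y|$, so that
$u\in H^1(\Om)$, $y\cdot y_{x_p}=uu_{x_p}$ and $|\nabla u|\le|\nabla y|$. For
$k>\esssup_\Gamma|y|+\|f\|_{\theta/2}$, set
\[
A_k=\{u>k\},\qquad\zeta=1-\frac{k}{\max\{u,k\}},\qquad z=\zeta y,\qquad
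w=\zeta u=(u-k)_+ .
\]
Both $z$ and $w$ are Lipschitz functions of $y$ that vanish for $|y|\le k$. So
they lie in $H^1(\Om)$ and have zero trace, that is, they lie in $H^1_0(\Om)$.
They and their gradients vanish almost everywhere outside $A_k$.

\medskip
\emph{First, we test the system with $\varphi=P^\top z$.} By \eqref{P},
\begin{equation}\label{test}
\int_{A_k}\sum_{p,q}G_{pq}\,y_{x_p}\cdot z_{x_q}\,dx=\int_{A_k}R\cdot z\,dx,
\qquad R=P(f-C\nabla y-Dy)-\sum_{p,q}P_{x_q}a_{pq}y_{x_p}.
\end{equation}
On $A_k$ we have $z_{x_q}=\zeta y_{x_q}+ku^{-2}u_{x_q}y$ and $k/u=1-\zeta$.
Therefore
\begin{equation}\label{left}
\sum_{p,q}G_{pq}\,y_{x_p}\cdot z_{x_q}
=\sum_{p,q}G_{pq}\big[\zeta\,y_{x_p}\cdot y_{x_q}+(1-\zeta)u_{x_p}u_{x_q}\big]
\ge\zeta|\nabla y|^2+(1-\zeta)|\nabla u|^2 .
\end{equation}
Also $|R|\le b|\nabla y|+d\,u$ on $A_k$, where
$b=|P||C|+\sum_{p,q}|P_{x_q}||a_{pq}|$ and $d=|P|(|D|+|f|/k)$. Since
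$|z|=\zeta u=w$, it follows that
\begin{equation}\label{right}
R\cdot z\le\tfrac12\zeta|\nabla y|^2+\tfrac12(b^2+2d)\,uw .
\end{equation}
Now $\frac12\zeta|\nabla y|^2+(1-\zeta)|\nabla u|^2\ge\frac12|\nabla u|^2$, and
$u=w+k$ on $A_k$. Thus \eqref{test}--\eqref{right} and H\"older's inequality
yield
\begin{equation}\label{cacc}
\|\nabla w\|_2^2\le\int_{A_k}(b^2+2d)(w+k)w\,dx
\le K_1\big(\|w\|_r+k|A_k|^{1/r}\big)\|w\|_r .
\end{equation}
Because $k>\|f\|_{\theta/2}$, we can take
$K_1=\|b\|_\theta^2+2\|P\|_\infty(\|D\|_{\theta/2}+1)$, which is independent
of~$k$.

\medskip
\emph{Next, we apply Sobolev's inequality.} Put $K_0=(2SK_1)^{1/\delta}$. By
\eqref{cacc} and the second inequality of Lemma \ref{sob},
\[
\|w\|_r\le\tfrac12(K_0|A_k|)^\delta\big(\|w\|_r+k|A_k|^{1/r}\big).
\]
Fix any $k_0>\esssup_\Gamma|y|+\|f\|_{\theta/2}+K_0\|y\|_1$. For $k\ge k_0$ we
have $K_0|A_k|\le K_0\|y\|_1/k\le1$, and hence
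$\|w\|_r\le k(K_0|A_k|)^\delta|A_k|^{1/r}$. Since
$\|w\|_1\le|A_k|^{1-1/r}\|w\|_r$, we obtain
\begin{equation}\label{ode}
J(k):=K_0\int_\Om(u-k)_+dx\le k\,(K_0|A_k|)^{1+\delta},\qquad k\ge k_0 .
\end{equation}

\emph{Finally, we integrate in $k$.} Let $U=\esssup_\Om u\in[0,\infty]$ and
$\gamma=\delta/(1+\delta)$. We claim that $U\le2^{1/\gamma}k_0$, and may suppose
that $U>k_0$. On $[k_0,U)$ the function $J(k)=K_0\int_k^\infty|A_t|\,dt$ is
positive and Lipschitz, with $J'(k)=-K_0|A_k|$ almost everywhere. So \eqref{ode}
says that $-J'\ge(J/k)^{1-\gamma}$, that is,
\[
(J^\gamma+k^\gamma)'\le0\qquad\text{a.e. on }[k_0,U).
\]
As $J(k_0)\le K_0\|y\|_1\le k_0$, this gives
$k^\gamma\le J(k_0)^\gamma+k_0^\gamma\le2k_0^\gamma$ for all $k\in[k_0,U)$,
which proves the claim. Taking the infimum over $k_0$ yields \eqref{bound}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
Let $T=(\adj a)/\det B$, where $\adj a$ is the adjugate of $a$. Up to sign, the
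entries of $T$ are the functions in \eqref{lip}, and
\[
Ta=aT=\kappa I,\qquad\kappa=\det a/\det B .
\]
The first column $\xi$ of $T$ satisfies $\xi^1=1$ and
$a\xi=(\kappa,0,\dots,0)^\top$. Hence
$\kappa=a\xi\cdot\xi\ge\rho|\xi|^2\ge\rho$. So \eqref{P} holds with $P=T/\rho$
and $G_{pq}=\delta_{pq}\kappa/\rho$, and the theorem follows from Proposition
\ref{key} and Lemma \ref{energy}.
\end{proof}

\begin{remark}
The constant $\nu_0$ is not specified in \cite{LZ}; it is any constant for which
unique solvability and the energy estimate hold. Since Proposition \ref{key} does
not involve $\nu_0$, the proof applies to every such choice.
\end{remark}

\section{Proof of Theorem \ref{t2}}\label{s5}

Only the choice of $P$ changes.

\begin{proof}[\bf Proof of Theorem \ref{t2}]
By Cramer's rule, condition 2) of {\bf (H)} reads
\begin{equation}\label{cramer}
a_{pq}^\top E=f_{pq}V .
\end{equation}
The $(1,1)$ entry of this identity is $F_{pq}=f_{pq}$. Transposing it, we get
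$V^{-1}E^\top a_{pq}=F_{pq}I$. Since $V\ge\rho_1I$, the $W^{1,\infty}$ norm of
$V^{-1}$ is bounded in terms of $n$, $\rho_1$ and that of $V$. By condition 3),
\eqref{P} therefore holds with
\[
P=V^{-1}E^\top/\rho_2,\qquad G_{pq}=F_{pq}/\rho_2 .
\]
Proposition \ref{key} and Lemma \ref{energy} give the estimate. To make $K$
independent of $\theta$, note that \eqref{sign} is used only to obtain
\eqref{coer}, in which $\theta$ does not appear. As $C,D,f$ are bounded, all the
other estimates can be applied with $m+1$ in place of $\theta$.
\end{proof}

\begin{remark}
The proof uses neither condition 4), nor the symmetry $a_{pq}=a_{qp}$, nor the
regularity of $f_{pq}$. It also covers unbounded $C,D,f$ satisfying
\eqref{data}, with the norms of Theorem \ref{t1} and a constant depending on
$\theta$.
\end{remark}

\begin{remark}\label{r3}
Our indexing of cofactors is the one that gives \eqref{cramer}, which is the
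identity used in \cite[Section 5]{LZ}. The theorem also holds if $v^{ij}_{pq}$
is read as the cofactor of the entry $a^{ij}_{pq}$. In that case
$E=f_{pq}a_{pq}^{-1}V$, so the Lipschitz matrix $Q=EV^{-1}$ satisfies
$Qa_{pq}=f_{pq}I$. By \eqref{ell}, $a_{11}^{-1}$ is bounded, so
$\rho_2\le F_{11}=f_{11}(a_{11}^\top a_{11}^{-1}V)^{11}$ bounds $|f_{11}|$ from
below. Hence $Q^{-1}=a_{11}/f_{11}$ is bounded, and therefore Lipschitz. Then
$F_{pq}=\tau f_{pq}$ with the Lipschitz function $\tau=((Q^{-1})^\top E)^{11}$,
and one takes $P=\tau Q/\rho_2$.
\end{remark}

\section{An example}\label{s6}

It is conjectured in \cite[Remark 2.2]{LZ} that Theorem \ref{t1} is true without
\eqref{lip}. We show that this fails for every $m\ge3$, with $n=2m$. The example
combines the radial form of De Giorgi's example \cite{DG} with a complex power
of $|x|$, as in Frehse's anisotropic example \cite{Fr}.

Let $\Om$ be the unit ball and identify $\R^{2m}$ with $\mathbb C^m$. Put
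$s=-\frac14+\mathrm i$. The number $s(s+m-2)$ has imaginary part $m-\frac52>0$,
so there is $\beta\in\mathbb C$ with
\[
(m-1)\beta^2=s(s+m-2),\qquad\re\beta>0 .
\]
With $\omega=x/|x|$ and $\psi=|x|^s$, define
\[
a=\beta^{-1}\omega\omega^\top+\beta(I-\omega\omega^\top),\qquad y=\psi\,\omega .
\]
As a real $2m\times2m$ matrix, $a$ is bounded. It satisfies \eqref{ell} with
$\rho=\min\{\re\beta,\re\beta^{-1}\}>0$, because $\omega\omega^\top$ is an
orthogonal projection.

Since $\omega\cdot\omega_{x_p}=0$, we have
$ay_{x_p}=\beta^{-1}\psi_{x_p}\omega+\beta\psi\,\omega_{x_p}$. Since $\psi$ is
radial, $\sum_p\psi_{x_p}\omega_{x_p}=0$. Thus, for $x\ne0$,
\[
\sum_p(ay_{x_p})_{x_p}=\beta^{-1}(\Delta\psi)\,\omega+\beta\psi\,\Delta\omega
=\big[\beta^{-1}s(s+m-2)-\beta(m-1)\big]|x|^{s-2}\omega=0 .
\]
Moreover $|\nabla y|=O(|x|^{-5/4})$. So $y\in H^1(\Om)$, and the flux of
$a\nabla y$ through the sphere $|x|=\varepsilon$ is $O(\varepsilon^{m-9/4})$,
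which tends to zero. Hence $y$ is the weak solution of \eqref{iso} with $C=0$,
$D=0$, $f=0$ and $g(x)=x$.

Conditions \eqref{data}--\eqref{sign} hold and $|y|=1$ on $\Gamma$, but
$|y|=|x|^{-1/4}$ is unbounded. The real matrix $a$ is not symmetric, as Theorem
\ref{t1} allows; the example does not decide the case of symmetric $a$.

\end{document}
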